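\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\vac}{\mathbf{1}}

\begin{document}
\title[Counterexamples to the Dong--Ren Conjecture]
{Counterexamples to the Dong--Ren Rationality Conjecture on Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character of a strongly rational vertex operator algebra is a modular function on a congruence subgroup. A conjecture of Dong and Ren, as corrected by Kac and Wakimoto, asserts conversely that a lisse vertex operator algebra with such a character is rational. We disprove it with an infinite family of simple, self-dual algebras of CFT type. For one of them, all irreducible characters are modular functions and span a representation of $\mathrm{SL}_2(\Z)$. We also construct a rational and a non-rational lisse algebra, both simple, self-dual and of CFT type, with equal central charges and equal characters. Thus no condition on the character can be equivalent to rationality.
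\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec-intro}

A basic question about a vertex operator algebra (VOA) $V=\bigoplus_{n\in\Z}V_n$ is whether it is \emph{rational}, that is, whether all its $\mathbb{N}$-gradable modules are completely reducible. This is usually hard to decide. It is often much easier to compute the \emph{character}
\begin{align}
\ch M:=\tr_M q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},\quad \operatorname{Im}\tau>0,
\end{align}
of $V$ or of a $V$-module $M$, where $c$ is the central charge. One would therefore like to read off rationality from characters.

All VOAs in this paper are complex and purely even. We say that $V$ is \emph{lisse} if it is $C_2$-cofinite, and of \emph{CFT type} if $V_0=\C\vac$ and $V_n=0$ for $n<0$. It is \emph{strongly finite} if it is simple, self-dual, lisse and of CFT type, and \emph{strongly rational} if it is also rational. A holomorphic function on the upper half-plane is called \emph{modular} if it is invariant, in weight zero, under a congruence subgroup of $\mathrm{SL}_2(\Z)$ and is meromorphic at the cusps. We write
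\begin{align}
(a_1,\dots,a_m;q)_\infty:=\prod_{i=1}^m\prod_{n\geq0}(1-a_iq^n),\qquad \eta=\eta(\tau):=q^{1/24}(q;q)_\infty .
\end{align}

A standard example is the simple Virasoro VOA $L(-22/5,0)$. It is strongly rational, and its irreducible characters are $q^{-1/60}G(q)$ and $q^{11/60}H(q)$, where
\begin{align}\label{GH}
G(q):=\frac{1}{(q,q^4;q^5)_\infty},\qquad H(q):=\frac{1}{(q^2,q^3;q^5)_\infty}
\end{align}
are the Rogers--Ramanujan products. The second is the character of the algebra itself. In general, Zhu \cite{Zhu} proved that the irreducible characters of a strongly rational VOA span a space invariant under $\mathrm{SL}_2(\Z)$, and Dong, Lin and Ng \cite{DLN} proved that each of them is modular.

Dong and Ren \cite{DR} proposed a converse. Kac and Wakimoto \cite[Section 1]{KW} state it in the following corrected form.

\begin{conj}\label{conj-DR}
If $V$ is lisse and $\ch V$ is modular, then $V$ is rational.
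\end{conj}

There are good reasons to expect this. By Miyamoto \cite{Miy04}, the modular transforms of the characters of a lisse VOA involve pseudo-trace functions, which in general contain powers of $\tau$. For the triplet algebras $\W(p)$, the basic non-rational examples, the character is a sum of modular forms of weights $0$ and $1$, and such powers do occur. Their presence is used in physics as a test for non-rationality; see, for instance, \cite[Section 2.4]{CDR}. The conjecture would also have applications. Kac and Wakimoto proved that certain lisse minimal $W$-algebras at non-admissible levels have modular characters, and observed that Conjecture \ref{conj-DR} would imply their rationality.

Two degenerate cases have to be set aside. If $U$ is strongly rational, then $U\otimes\C[\epsilon]/(\epsilon^2)$ violates the conjecture, but it is not simple. The symplectic fermions have the modular character $\eta^2(2\tau)/\eta^2(\tau)$, but they form a superalgebra, and neither their supercharacter nor the character of their even part is modular. The substance of Conjecture \ref{conj-DR} is therefore the case of strongly finite VOAs. We show that it fails there.

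Let $p\geq3$ be odd. Let $X_s^\pm$ ($1\leq s\leq p$) be the irreducible modules of $\W(p)=X_1^+$. Let $U_r$ ($1\leq r\leq p-1$) be the irreducible module with $r$-dimensional top level of the simple affine VOA $L_{p-2}(\sltwo)=U_1$. We consider the simple current extension
\begin{align}\label{A-defn}
\A_p:=(X_1^+\otimes U_1)\oplus(X_1^-\otimes U_{p-1}),
\end{align}
whose central charge is $c_p=16-6p-12/p$. These algebras are due to Creutzig, Kanade and Linshaw \cite[Section 4]{CKL}, who introduced them as examples of lisse non-rational VOAs. The new point in our first result is the evaluation of the character.

\begin{theorem}\label{thm-main}
For every odd $p\geq3$, the VOA $\A_p$ is strongly finite and not rational, while
\begin{align}\label{A-char}
\ch\A_p=q^{-c_p/24}\,\frac{(q^p;q^p)_\infty^3\,(q,q^{p-1},q^p;q^p)_\infty}{(q;q)_\infty^4}
\end{align}
is modular. In particular, Conjecture \ref{conj-DR} is false.
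\end{theorem}

The character of each summand in \eqref{A-defn} is a sum of nonzero modular forms of weights $0$ and $1$, and the two parts of weight $1$ cancel. A cancellation of this kind was used by Wang \cite{Wang} to disprove Zagier's duality conjecture for Nahm sums.

One may try to repair the conjecture by requiring all irreducible characters to behave as in the theorems of Zhu and Dong--Lin--Ng. This is still not enough.

\begin{theorem}\label{thm-modules}
All irreducible characters of $\A_p$ are modular if and only if $p=3$. The algebra $\A_3$ has exactly three irreducible modules, with characters
\begin{align}\label{A3-char}
\frac{\eta^3(3\tau)}{\eta^3(\tau)},\qquad 2\,\frac{\eta^3(3\tau)}{\eta^3(\tau)},\qquad
\frac{1}{\eta^2(\tau)}\sum_{m,n\in\Z}q^{m^2+mn+n^2}.
\end{align}
They span the same space as the irreducible characters of the lattice VOA of type $A_2$. In particular, their span is invariant under $\mathrm{SL}_2(\Z)$.
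\end{theorem}

This space, with $c=-6$, occurs as an unidentified entry in the classification by Mason, Nagatomo and Sakai \cite[Table 1]{MNS} of strongly rational VOAs whose characters satisfy a monic modular differential equation of order two. They proved that it does not come from a strongly rational VOA with exactly two irreducible modules. Theorem \ref{thm-modules} realizes it by a strongly finite VOA.

A second possible repair is to insert elliptic variables for a Cartan subalgebra of the Lie algebra $V_1$, and to require that the character of $V$ be a Jacobi form. The next result rules this out.

\begin{theorem}\label{thm-nocurrents}
For every odd $p\geq3$ there is a group $K\cong\Z/2\Z\times\Z/2\Z$ of automorphisms of $\A_p$ such that the fixed-point algebra $\A_p^K$ is strongly finite and not rational, has no nonzero vectors of weight one, and has a modular character.
\end{theorem}

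In fact, the character of $V$ does not contain enough information for any criterion. For a series $f$ in $q^{1/2}$, let $[f]_\Z$ be the sum of its terms with integral exponents, and put
\begin{align}
\Phi(q):=(-q^{3/2},-q^{5/2},-q^{7/2};q^5)_\infty .
\end{align}

\begin{theorem}\label{thm-isospectral}
There are simple self-dual VOAs $V^{(1)},V^{(2)},V^{(3)}$ of CFT type, all with central charge $-61/5$ and character
\begin{align}\label{common-char}
q^{61/120}G^3H^{10}[\Phi^6]_\Z=q^{61/120}\big(1+3q+16q^2+65q^3+244q^4+\cdots\big),
\end{align}
such that $V^{(1)}$ is strongly rational, $V^{(2)}$ is lisse but not rational, and $V^{(3)}$ is not lisse.
\end{theorem}

Two related statements are not affected by these results. One is Conjecture \ref{conj-DR} restricted to the affine $W$-algebras studied in \cite{KW}. The other is the conjecture, recorded by McRae \cite{McRae2} with reference to Creutzig and Gannon \cite{CG}, that a strongly finite VOA is rational exactly when no pseudo-traces occur in the modular transforms of its trace functions. This concerns traces with arbitrary insertions, and Remark \ref{rem-onepoint} shows that an insertion of weight two already detects the non-rationality of $\A_p$. By Theorem \ref{thm-modules}, the insertions cannot be omitted.

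Section \ref{sec-pre} collects the $q$-series identities and the facts on VOAs that we need. There we also realize $\A_p$ inside a lattice vertex algebra and construct two auxiliary rational algebras. Theorems \ref{thm-main}--\ref{thm-isospectral} are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

We use Jacobi's triple product identity, two of its consequences, and the quintuple product identity (see \cite{GR}):
\begin{gather}
j(x;q):=(x,q/x,q;q)_\infty=\sum_{n\in\Z}(-1)^nq^{n(n-1)/2}x^n,\label{JTP}\\
\eta^3(\tau)=\sum_{n\in\Z}(4n+1)q^{(4n+1)^2/8},\qquad
\frac{\eta^2(2\tau)}{\eta(\tau)}=\sum_{n\in\Z}q^{(4n+1)^2/8},\label{Jacobi}\\
\sum_{n\in\Z}q^{n(3n-1)/2}x^{3n}(1-xq^n)=j(x;q)\,(qx^2,q/x^2;q^2)_\infty.\label{quintuple}
\end{gather}
We also need
\begin{gather}
\sum_{n\in\Z}\frac{x^n}{1-aq^n}=\frac{(q;q)_\infty^3\,j(ax;q)}{j(a;q)\,j(x;q)}\qquad(|q|<|x|<1),\label{Kronecker}\\
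\sum_{m\in\Z}q^{m^2}t^{2m}\,\frac{1-tq^m}{1+tq^m}=\frac{(q,q,t^2,q/t^2;q)_\infty}{(-t,-q/t;q)_\infty^2}.\label{Bailey}
\end{gather}
The first is a special case of Ramanujan's ${}_1\psi_1$ sum \cite[(II.29)]{GR}. The second is Bailey's ${}_6\psi_6$ sum \cite[(II.33)]{GR} with $a=t^2$, $b=c=-t$ and $d,e\to\infty$.

From now on $p\geq3$ is odd. For $s\in\Z$ we define
\begin{align}
\Theta_s:=\sum_{x\in s+2p\Z}q^{x^2/4p},\qquad \partial\Theta_s:=\sum_{x\in s+2p\Z}x\,q^{x^2/4p}.
\end{align}
Then $\partial\Theta_0=\partial\Theta_p=0$, and for $0<s<p$ the leading term of $\partial\Theta_s$ is $sq^{s^2/4p}$. If $\psi$ is a periodic function on $\Z$ and $t$ is a positive rational number, then $\sum\psi(x)q^{tx^2}$ and $\sum\psi(x)xq^{tx^2}$ are modular forms of weights $1/2$ and $3/2$ on a congruence subgroup \cite[Section 2]{Shimura}. This applies to $\Theta_s$, $\partial\Theta_s$ and $\eta$, and $\eta$ has no zero in the upper half-plane.

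\begin{lemma}\label{lem-theta}
For $0<s<p$ we have
\begin{align}\label{theta-product}
\Theta_{p-s}\,\partial\Theta_s+\Theta_s\,\partial\Theta_{p-s}=p\,q^{(p-2s)^2/8p}\,\eta^3(p\tau)\,j(q^s;q^p).
\end{align}
\end{lemma}

\begin{proof}
The left side is the sum of $(x+y)q^{(x^2+y^2)/4p}$ over $x=2pa+s$ and $y=2pb+p-s$ with $a,b\in\Z$. Put $m=a+b$ and $n=a-b$. Then $x+y=p(2m+1)$ and $x-y=2pn+2s-p$, so the sum equals
\begin{align*}
p\sum_{n\in\Z}q^{(2pn+2s-p)^2/8p}\sum_{m\in n+2\Z}(2m+1)q^{p(2m+1)^2/8}.
\end{align*}
By \eqref{Jacobi} the inner sum is $(-1)^n\eta^3(p\tau)$. Since
\begin{align*}
\frac{(2pn+2s-p)^2}{8p}=\frac{pn(n-1)}{2}+sn+\frac{(p-2s)^2}{8p},
\end{align*}
the lemma follows from \eqref{JTP}.
\end{proof}

We turn to VOAs. A subalgebra is called \emph{conformal} if it has the same conformal vector as the ambient algebra. Tensor products preserve each of the properties in the definition of strong rationality, and the irreducible modules of a tensor product are the tensor products of irreducible modules. The VOAs of positive definite even lattices, the algebras $L_k(\sltwo)$ with $k$ a positive integer, and the Virasoro minimal models are strongly rational. See \cite{FHL,DLM,ABD} for these standard facts. We also use the following results.

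\begin{enumerate}
\item[(V1)] A simple VOA $V$ of CFT type is self-dual if and only if $L(1)V_1=0$ \cite{Li}.
\item[(V2)] The irreducible modules of a lisse VOA $T$ of CFT type are $C_2$-cofinite \cite{ABD}. Hence a VOA that is a finite direct sum of irreducible modules over such a conformal subalgebra $T$ is lisse.
\item[(V3)] In a simple VOA, $Y(a,z)b\neq0$ whenever $a,b\neq0$ \cite[Proposition 11.9]{DL}. Moreover, a simple vertex operator (super)algebra $V$ is spanned by the vectors $a_nb$ ($a\in V$, $n\in\Z$) for any fixed homogeneous $b\neq0$ \cite[Proposition 4.5.6]{LL}. Hence, if $V$ is graded by an abelian group, its component of degree zero is simple.
\item[(V4)] If $V$ is strongly finite and $K$ is a finite abelian group of automorphisms of $V$, then $V^K$ is lisse \cite{Miy15}.
\item[(V5)] Let $V$ be a simple VOA of CFT type with a strongly rational conformal subalgebra $T$. If $V$ has nonzero categorical dimension as a $T$-module, then $V$ is strongly rational \cite[Theorem 1.2(1)]{McRae1}. This hypothesis holds when every irreducible $T$-module other than $T$ has positive lowest weight, because all categorical dimensions are then positive \cite{DJX,DLN}.
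\end{enumerate}

One elementary test will give all our statements on non-rationality.

\begin{lemma}\label{lem-nonrational}
Let $V$ be a conformal subalgebra of a VOA $\widetilde V$. If $L(1)V_1=0$ and $\vac\in L(1)\widetilde V_1$, then $V$ is not rational.
\end{lemma}

\begin{proof}
Otherwise the $V$-module $\widetilde V$ admits a projection $\pi$ onto its submodule $V$, and $\pi$ commutes with $L(0)$ and $L(1)$. If $v\in\widetilde V_1$ and $L(1)v=\vac$, then $\vac=L(1)\pi(v)\in L(1)V_1$, a contradiction.
\end{proof}

Next we recall the triplet algebra. Let $\langle\alpha,\alpha\rangle=2p$, and give the lattice vertex algebra $V_{\Z\alpha}$ the conformal vector
\begin{align}
\omega^{\W}=\frac{1}{4p}\alpha(-1)^2\vac+\frac{p-1}{2p}\alpha(-2)\vac
\end{align}
of central charge $c^{\W}=13-6p-6/p$. The vector $e^{n\alpha/2}$ then has weight $pn^2/4-(p-1)n/2$, and
\begin{align}\label{L1}
L(1)\alpha(-1)\vac=-2(p-1)\vac .
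\end{align}
Let $Q=\operatorname{Res}_zY(e^{-\alpha/p},z)$ be the screening operator. We need three facts.

\begin{enumerate}
\item[(T1)] The kernel $\W(p)=X_1^+$ of $Q$ on $V_{\Z\alpha}$ is a simple lisse VOA of CFT type with $\W(p)_1=0$. Its irreducible modules are $X_s^\pm$ ($1\leq s\leq p$), and $X_1^-$ is the kernel of $Q$ on $V_{\Z\alpha+\alpha/2}$. Their characters are
\begin{align}\label{X-char}
\ch X_s^+=\frac{s\,\Theta_{p-s}+\partial\Theta_{p-s}}{p\,\eta},\qquad
\ch X_s^-=\frac{s\,\Theta_s-\partial\Theta_s}{p\,\eta},
\end{align}
and their lowest weights are $((p-s)^2-(p-1)^2)/4p$ and $((2p-s)^2-(p-1)^2)/4p$, respectively \cite{AM,FHST}.
\item[(T2)] The module $X_1^-$ is a simple current, with $X_1^-\boxtimes X_s^\pm\cong X_s^\mp$ \cite{TW}.
\item[(T3)] As a Virasoro module, $\W(p)$ is a direct sum of irreducible modules indexed by the integer pairs $(n,m)$ with $|m|\leq n$. The summand $(n,m)$ lies in the Fock space of $m\alpha$ and has character $(q^{(2pn+p-1)^2/4p}-q^{(2pn+p+1)^2/4p})/\eta$ \cite{AM}. Moreover, $\Aut\W(p)\cong\mathrm{PSL}_2(\C)$ \cite{ALM}.
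\end{enumerate}

On the affine side, put $k=p-2$ and let $h$ be the coroot of $\sltwo$. The module $U_r$ has lowest weight $(r^2-1)/4p$, and $U_{p-1}\boxtimes U_r\cong U_{p-r}$. The Weyl--Kac formula gives
\begin{align}\label{Weyl-Kac}
\tr_{U_r}z^{h(0)}q^{L(0)-c/24}=\frac{\sum_{x\in r+2p\Z}(z^x-z^{-x})q^{x^2/4p}}{\sum_{x\in1+4\Z}(z^x-z^{-x})q^{x^2/8}},\qquad
\ch U_r=\frac{\partial\Theta_r}{\eta^3}.
\end{align}

A simple current extension of order two can be a superalgebra even when all weights are integers. Since it matters here that $\A_p$ is purely even, we verify this result of \cite{CKL} directly.

\begin{lemma}\label{lem-lattice}
The space
\begin{align*}
\B_p:=(V_{\Z\alpha}\otimes U_1)\oplus(V_{\Z\alpha+\alpha/2}\otimes U_{p-1})
\end{align*}
is a VOA whose conformal vector is the sum of $\omega^{\W}$ and the Sugawara vector. The space $\A_p$ is a strongly finite conformal subalgebra of $\B_p$, and $(\A_p)_1=\sltwo$.
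\end{lemma}

\begin{proof}
Let $R=\Z\beta_1\oplus\cdots\oplus\Z\beta_k$ be orthogonal to $\alpha$, with $\langle\beta_i,\beta_j\rangle=2\delta_{ij}$, and put $\beta=\sum_i\beta_i$. The vector $(\alpha+\beta)/2$ pairs integrally with $\Z\alpha\oplus R$ and has the even norm $p-1$. Together they therefore generate an even lattice $\Gamma$, and
\begin{align*}
V_\Gamma=(V_{\Z\alpha}\otimes V_R)\oplus(V_{\Z\alpha+\alpha/2}\otimes V_{R+\beta/2}).
\end{align*}
The diagonal affine $\sltwo$ in $V_R\cong L_1(\sltwo)^{\otimes k}$ has level $k$, with $h(0)=\beta(0)$. It acts integrably, so $V_R\oplus V_{R+\beta/2}$ is a direct sum of modules $U_r$. Let $L'(n)$ be the modes of the difference between the standard conformal vector of $V_R$ and the Sugawara vector. They commute with the affine algebra. By unitarity, $\ker L'(0)=\ker L'(-1)$ on $V_\Gamma$, and this is a vertex subalgebra because $L'(-1)$ is a derivation.

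We claim that this subalgebra is $\B_p$. Let $v\in V_R\oplus V_{R+\beta/2}$ be an affine highest weight vector with $L'(0)v=0$ and $h(0)v=mv$. Then $0\leq m\leq k$, and $v$ has conformal weight $m(m+2)/4p\leq m/4$. Each component of $v$ lies in the Fock space of a vector $\sum_im_i\beta_i/2$, where the integers $m_i$ have equal parity and sum $m$. All weights in that space are at least $\sum_im_i^2/4\geq m/4$. So equality holds throughout, the $m_i$ are all $0$ or all $1$, and $v$ is a multiple of $\vac$ or of $e^{\beta/2}$. Conversely, these two vectors are killed by $L'(0)$ and generate $U_1$ and $U_{p-1}$. This proves the claim. Since $p$ is odd, the stated conformal vector gives $\B_p$ integral weights. They are bounded below and have finite multiplicities.

The vector $-\alpha/p$ lies in the dual lattice of $\Gamma$. Hence $Q$ defines a derivation from $V_\Gamma$ to the module $V_{\Gamma-\alpha/p}$, and its kernel is a vertex subalgebra. Up to a nonzero scalar on each Fock space, this derivation acts only on the first tensor factor. By (T1), its kernel meets $\B_p$ in $\A_p$.

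Write $\A^0$ and $\A^1$ for the two summands in \eqref{A-defn}. The lowest weight of $\A^1$ is $(3p-2)/4+(p-2)/4=p-1\geq2$. So $\A_p$ is of CFT type, and $(\A_p)_1=\sltwo$ is killed by $L(1)$. The summands are non-isomorphic irreducible $\A^0$-modules, so a nonzero ideal contains one of them. If it contains $\A^1$, then it also contains a nonzero vector of $\A^0$, by (V3) applied to $V_\Gamma$. Thus $\A_p$ is simple. It is self-dual by (V1) and lisse by (V2).
\end{proof}

The irreducible modules are obtained by induction, as in \cite{CKL}.

\begin{lemma}\label{lem-modules}
The irreducible $\A_p$-modules are, without repetition,
\begin{align*}
M_{s,r}=(X_s^+\otimes U_r)\oplus(X_s^-\otimes U_{p-r}),
\end{align*}
where $1\leq s\leq p$, $1\leq r\leq p-1$ and $r\equiv s\pmod 2$.
\end{lemma}

\begin{proof}
By (T2), $\A^1$ is a simple current of order two for $\A^0$, and it exchanges $X_s^+\otimes U_r$ with $X_s^-\otimes U_{p-r}$. For an irreducible $\A^0$-module $N$, the induced object $N\oplus(\A^1\boxtimes N)$ is simple, because its two summands are non-isomorphic and are exchanged by $\A^1$. Every irreducible $\A_p$-module has finite length over the lisse algebra $\A^0$, so it contains some $N$. By Frobenius reciprocity it is isomorphic to the object induced from $N$.

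By the lifting criterion of \cite{CKL}, this object is an untwisted $\A_p$-module exactly when the lowest weights of $N$ and $\A^1\boxtimes N$ differ by an integer. For $N=X_s^+\otimes U_r$ the difference is
\begin{equation*}
\frac{(2p-s)^2-(p-s)^2+(p-r)^2-r^2}{4p}=p-\frac{r+s}{2}.\qedhere
\end{equation*}
\end{proof}

Finally, we construct the two rational algebras used in Theorem \ref{thm-isospectral}. They come from the $N=1$ and $N=2$ superconformal minimal models of central charges $7/10$ and $9/5$. The product formula \eqref{N-product} below is a case of the known $N=2$ character formula \cite{Matsuo}; we derive it for completeness. Write $\dim_qV:=\tr_Vq^{L(0)}$.

\begin{lemma}\label{lem-auxiliary}
There are strongly rational VOAs $E$ and $E'$, of central charges $21/5$ and $27/5$, such that
\begin{align}\label{E-char}
\dim_qE=H^6[\Phi^6]_\Z,\qquad \dim_qE'=G^3H^6[\Phi^6]_\Z .
\end{align}
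\end{lemma}

\begin{proof}
We will use the evident identities
\begin{align}\label{evident}
GH=\frac{(q^5;q^5)_\infty}{(q;q)_\infty},\qquad (-q^{1/2};q)_\infty=(-q^{1/2},-q^{9/2};q^5)_\infty\,\Phi .
\end{align}

(1) Let $S=L(7/10,0)\oplus L(7/10,3/2)$ be the simple Neveu--Schwarz vertex operator superalgebra of central charge $7/10$. Its graded dimension is \cite{GKO}
\begin{align*}
\dim_qS=\frac{(-q^{1/2};q)_\infty}{(q;q)_\infty}\sum_{n\in\Z}\Big(q^{n(15n-2)/2}-q^{(3n+1)(5n+1)/2}\Big).
\end{align*}
By \eqref{quintuple} with $(q,x)$ replaced by $(q^5,q^{1/2})$, the sum is $j(q^{1/2};q^5)(q^4,q^6;q^{10})_\infty$. Hence \eqref{evident} gives
\begin{align}
\dim_qS=\Phi\,\frac{(q,q^4,q^6,q^9;q^{10})_\infty(q^5;q^5)_\infty}{(q;q)_\infty}=\Phi H .
\end{align}
Let $E$ be the even part of $S^{\otimes6}$, which is also its part of integral weight. It has the required central charge and graded dimension. It is simple by (V3) and contains the conformal subalgebra $L(7/10,0)^{\otimes6}$, so it is strongly rational by (V5).

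(2) Take $p=5$, so that $U_1=L_3(\sltwo)$ has central charge $9/5$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be orthonormal, and let $D_3$ be the lattice of integer vectors $\sum_in_i\epsilon_i$ with $\sum_in_i$ even. In $U_1^{\otimes3}\otimes V_{D_3}$, let $h_i$ be the copy of $h$ in the $i$th factor. We have $\langle h_i,h_i\rangle=6$, and the vectors $\gamma_i=h_i+2\epsilon_i$ generate a Heisenberg VOA $\mathcal H$ of rank three. Let $E'$ be the commutant of $\mathcal H$. It is of CFT type and has central charge $27/5$. The common kernel of the operators $\gamma_i(0)$ is $\mathcal H\otimes E'$. This kernel is simple by (V3), and hence so is $E'$.

The algebra $U_1$ contains the lattice VOA $V_{\Z h}$ \cite{DL}. The complementary Virasoro vector has central charge $4/5$, and by unitarity it generates $L(4/5,0)$. The vectors $2h_i-6\epsilon_i$ are orthogonal to $\gamma_1,\gamma_2,\gamma_3$ and span a sublattice $\Lambda$ of rank three in $\Z h_1\oplus\Z h_2\oplus\Z h_3\oplus D_3$. Thus $L(4/5,0)^{\otimes3}\otimes V_\Lambda$ is a conformal subalgebra of $E'$, and $E'$ is strongly rational by (V5).

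Let $b_n(q)$ be the graded dimension of the subspace of $U_1$ on which $h(0)=-2n$. Computing the graded dimension of $\mathcal H\otimes E'$ and cancelling the factor $(q;q)_\infty^{-3}$, we obtain
\begin{align}\label{E-prime}
\dim_qE'=\sum_{n\in D_3}\prod_{i=1}^3b_{n_i}(q)q^{n_i^2/2}=[N(q)^3]_\Z,\qquad N(q):=\sum_{n\in\Z}b_n(q)q^{n^2/2}.
\end{align}
Putting $x=z^{-2}$ in \eqref{Weyl-Kac} and using \eqref{JTP}, we have
\begin{align*}
\sum_{n\in\Z}b_n(q)x^n=\frac{1}{j(x;q)}\sum_{m\in\Z}q^{5m^2+m}(x^{-5m}-x^{5m+1}).
\end{align*}
The series $N(q)$ is the constant term in $x$ of the product of this expression with $\sum_nq^{n^2/2}x^n=j(-q^{1/2}x;q)$. For $|q|<|x|<1$, identity \eqref{Kronecker} gives
\begin{align*}
\frac{j(-q^{1/2}x;q)}{j(x;q)}=\frac{(-q^{1/2};q)_\infty^2}{(q;q)_\infty^2}\sum_{n\in\Z}\frac{x^n}{1+q^{n+1/2}}.
\end{align*}
Only $n=5m$ and $n=-5m-1$ contribute to the constant term. Therefore
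\begin{align}
N(q)&=\frac{(-q^{1/2};q)_\infty^2}{(q;q)_\infty^2}\sum_{m\in\Z}q^{5m^2+m}\,\frac{1-q^{5m+1/2}}{1+q^{5m+1/2}}\nonumber\\
&=\frac{(-q^{1/2};q)_\infty^2}{(q;q)_\infty^2}\cdot\frac{(q,q^4,q^5,q^5;q^5)_\infty}{(-q^{1/2},-q^{9/2};q^5)_\infty^2}\quad\text{(by \eqref{Bailey})}\nonumber\\
&=\Phi^2GH^2.\quad\text{(by \eqref{evident})}\label{N-product}
\end{align}
Substituting this into \eqref{E-prime} completes the proof.
\end{proof}

\section{Proofs of the Theorems}\label{sec-proof}

By \eqref{X-char} and \eqref{Weyl-Kac} we have
\begin{align}\label{split}
\ch M_{s,r}=f_{s,r}+g_{s,r},
\end{align}
where
\begin{align}
f_{s,r}&:=\frac{s}{p\,\eta^4}\big(\Theta_{p-s}\,\partial\Theta_r+\Theta_s\,\partial\Theta_{p-r}\big),\label{f-defn}\\
g_{s,r}&:=\frac{1}{p\,\eta^4}\big(\partial\Theta_{p-s}\,\partial\Theta_r-\partial\Theta_s\,\partial\Theta_{p-r}\big).\label{g-defn}
\end{align}
The function $f_{s,r}$ is modular, while $g_{s,r}$ transforms with weight $1$ under a congruence subgroup.

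\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-lattice}, $\A_p$ is strongly finite. Its central charge is $c^{\W}+3(p-2)/p=c_p$. By \eqref{L1} we have $\vac\in L(1)(\B_p)_1$, so $\A_p$ is not rational by Lemma \ref{lem-nonrational}.

When $r=s$, the two products in \eqref{g-defn} are equal, so $g_{s,s}=0$. Hence $\ch M_{s,s}=f_{s,s}$ is modular, and Lemma \ref{lem-theta} gives
\begin{align}\label{diagonal}
\ch M_{s,s}=s\,q^{(p-2s)^2/8p}\,\frac{\eta^3(p\tau)\,j(q^s;q^p)}{\eta^4(\tau)}\qquad(0<s<p).
\end{align}
Now $\A_p=M_{1,1}$, and $(p-2)^2/8p+p/8-1/6=-c_p/24$. This proves \eqref{A-char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-modules}]
A nonzero function cannot transform with both weight $0$ and weight $1$ under a subgroup of finite index. So by \eqref{split}, $\ch M_{s,r}$ is modular if and only if $g_{s,r}=0$. This holds for $r=s$, and it holds for $s=p$ because $\partial\Theta_0=\partial\Theta_p=0$. For $s<p$, the two products in \eqref{g-defn} are nonzero, and their leading exponents differ by
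\begin{align*}
\frac{(p-s)^2+r^2-s^2-(p-r)^2}{4p}=\frac{r-s}{2}.
\end{align*}
Thus $\ch M_{s,r}$ is modular exactly when $r=s$ or $s=p$. By Lemma \ref{lem-modules}, for $p\geq5$ the module $M_{1,3}$ is irreducible with a non-modular character. For $p=3$ the irreducible modules are $M_{1,1}$, $M_{2,2}$ and $M_{3,1}$, and all three characters are modular.

Let $p=3$. Since $j(q;q^3)=j(q^2;q^3)=(q;q)_\infty$, the first two expressions in \eqref{A3-char} follow from \eqref{diagonal}. At level one, $U_1=V_R$ and $U_2=V_{R+\beta/2}$, so
\begin{align}\label{level-one}
\frac{\partial\Theta_1}{\eta^3}=\frac1\eta\sum_{y\text{ even}}q^{y^2/4},\qquad
\frac{\partial\Theta_2}{\eta^3}=\frac1\eta\sum_{y\text{ odd}}q^{y^2/4}.
\end{align}
The dual of the root lattice $A_2$ consists of the vectors $(x/\sqrt6,y/\sqrt2)$ with integers $x\equiv y\pmod2$, and its three cosets modulo $A_2$ are distinguished by $x$ modulo $3$. The irreducible characters of the lattice VOA of type $A_2$ are therefore
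\begin{align*}
\chi_a=\frac{1}{\eta^2}\sum_{x\in a+3\Z}\ \sum_{y\in x+2\Z}q^{x^2/12+y^2/4}\qquad(a=0,1,2),
\end{align*}
where $\chi_1=\chi_2$ and $\chi_0$ is the third expression in \eqref{A3-char}. Splitting according to the parity of $x$, and using \eqref{level-one} and $\Theta_5=\Theta_1$, we find
\begin{align*}
\chi_0&=\frac{\Theta_0\,\partial\Theta_1+\Theta_3\,\partial\Theta_2}{\eta^4}=\ch M_{3,1},\\
\chi_2&=\frac{\Theta_2\,\partial\Theta_1+\Theta_1\,\partial\Theta_2}{\eta^4}=3\ch M_{1,1}.
\end{align*}
So the two spans coincide. The span of the $\chi_a$ is invariant under $\mathrm{SL}_2(\Z)$ by Zhu's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nocurrents}]
(1) We first construct $K$. Let $\vartheta$ be the automorphism of $\A_p$ that acts as $1$ on $\A^0$ and as $-1$ on $\A^1$. Let $\mathcal G$ be the group of automorphisms of $\A_p$ that fix $U_1$ pointwise. Its elements act only on the first tensor factors in \eqref{A-defn}. By Schur's lemma and (V3), the restriction map $\mathcal G\to\Aut\W(p)$ has kernel $\{1,\vartheta\}$.

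This map is surjective. Indeed, the twist of $X_1^-$ by $\sigma\in\Aut\W(p)$ is irreducible with the same lowest weight, so it is isomorphic to $X_1^-$ by (T1). Thus $\sigma\otimes1$ extends to a linear bijection of $\A_p$ that respects the action of $\A^0$. By skew-symmetry it also respects the product of $\A^1$ with $\A^0$. The intertwining operators from $\A^1\times\A^1$ to $\A^0$ form a one-dimensional space by (T2), so the remaining product is respected up to a nonzero scalar. Rescaling the bijection on $\A^1$ makes it an automorphism.

The element $t=\exp(\pi i\alpha(0)/2p)$ of $\mathcal G$ acts as $i^n$ on the Fock space of $n\alpha/2$. So $t^2=\vartheta$, and $t$ restricts to an involution of $\W(p)$. All involutions of $\Aut\W(p)\cong\mathrm{PSL}_2(\C)$ are conjugate, so every lift of an involution to $\mathcal G$ has square $\vartheta$. Lifting two generators of a Klein four-group, we obtain $t_1,t_2\in\mathcal G$ with
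\begin{align*}
t_1^2=t_2^2=(t_1t_2)^2=\vartheta .
\end{align*}
The zero modes of $(\A_p)_1=\sltwo$ integrate to an action of $\mathrm{SL}_2(\C)$ by automorphisms that commute with $\mathcal G$. Since $k$ is odd, $-1$ acts as $\vartheta$. Choose $u_1,u_2\in\mathrm{SL}_2(\C)$ with $u_1^2=u_2^2=(u_1u_2)^2=-1$. Then
\begin{align*}
K:=\{1,\ t_1u_1,\ t_2u_2,\ t_1t_2u_1u_2\}
\end{align*}
is a Klein four-group. It acts on $\sltwo$ through conjugation by the quaternion group generated by $u_1$ and $u_2$, which fixes no nonzero vector. Hence $(\A_p^K)_1=0$. The algebra $\A_p^K$ is strongly finite by (V1), (V3) and (V4). It is not rational, by Lemma \ref{lem-nonrational} applied to $\A_p^K\subset\B_p$.

(2) It remains to compute the character. Let $g=t'u'\neq1$ be an element of $K$, with $t'\in\mathcal G$ and $u'\in\mathrm{SL}_2(\C)$ as above. The matrix $u'$ has eigenvalues $\pm i$, so it has trace zero on every irreducible $\sltwo$-module of even dimension. Thus $\A^1$ does not contribute to the graded trace of $g$. On $\W(p)$ the automorphism $t'$ is conjugate to $t$. Since $\sum_{|m|\leq n}(-1)^m=(-1)^n$, fact (T3) gives
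\begin{align*}
\tr_{\W(p)}t'q^{L(0)-c/24}&=\frac1\eta\sum_{n\geq0}(-1)^n\Big(q^{(2pn+p-1)^2/4p}-q^{(2pn+p+1)^2/4p}\Big)\\
&=\frac1\eta\sum_{n\in\Z}(-1)^nq^{(2pn+p-1)^2/4p}.
\end{align*}
By \eqref{Weyl-Kac} with $z=i$ and by \eqref{Jacobi},
\begin{align*}
\tr_{U_1}u'q^{L(0)-c/24}=\frac{\eta(\tau)}{\eta^2(2\tau)}\sum_{m\in\Z}(-1)^mq^{(2pm+1)^2/4p}.
\end{align*}
Averaging over $K$, we conclude that
\begin{align}
\ch\A_p^K=\frac14\ch\A_p+\frac{3}{4\eta^2(2\tau)}\sum_{m,n\in\Z}(-1)^{m+n}q^{((2pm+1)^2+(2pn+p-1)^2)/4p}.
\end{align}
The first term is modular by Theorem \ref{thm-main}. The double sum is a product of two theta series of weight $1/2$, so the second term is modular as well.
\end{proof}

For the last theorem we recall two facts about the simple affine VOA $L_{-8/5}(\sltwo)$, which is of CFT type, has central charge $-12$, and is self-dual by (V1). Its character is $\eta^3(5\tau)/\eta^3(\tau)$ \cite{KW88}. It is not lisse, because its level is not a nonnegative integer \cite{DM}.

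\begin{proof}[Proof of Theorem \ref{thm-isospectral}]
With $E$ and $E'$ as in Lemma \ref{lem-auxiliary}, we define
\begin{align*}
V^{(1)}&:=L(-22/5,0)^{\otimes4}\otimes E',\\
V^{(2)}&:=\A_5\otimes E,\\
V^{(3)}&:=L_{-8/5}(\sltwo)\otimes L(-22/5,0)\otimes E .
\end{align*}
These VOAs are simple, self-dual and of CFT type. Their central charges are
\begin{align*}
-\frac{88}{5}+\frac{27}{5}=-\frac{82}{5}+\frac{21}{5}=-12-\frac{22}{5}+\frac{21}{5}=-\frac{61}{5}.
\end{align*}
By \eqref{A-char} and \eqref{evident}, we have
\begin{align*}
\dim_q\A_5=G^3H^4,\qquad\dim_qL_{-8/5}(\sltwo)=G^3H^3,\qquad\dim_qL(-22/5,0)=H .
\end{align*}
Together with \eqref{E-char}, this shows that all three algebras have graded dimension $G^3H^{10}[\Phi^6]_\Z$, which proves \eqref{common-char}.

The algebra $V^{(1)}$ is a tensor product of strongly rational VOAs, so it is strongly rational. The algebra $V^{(2)}$ is strongly finite, and it is not rational by Lemma \ref{lem-nonrational} applied to $V^{(2)}\subset\B_5\otimes E$. Finally, the $C_2$-quotient of a tensor product is the tensor product of the $C_2$-quotients, so $V^{(3)}$ is not lisse.
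\end{proof}

\begin{remark}\label{rem-onepoint}
The cancellation in \eqref{g-defn} does not extend to traces with insertions. Let $D=q\,d/dq$. Inserting $L^{\W}(0)-c^{\W}/24$ into the graded trace over $\A_p$ gives
\begin{align*}
D(\ch X_1^+)\ch U_1+D(\ch X_1^-)\ch U_{p-1}.
\end{align*}
For a strongly rational VOA, the corresponding trace has weight $2$ on a congruence subgroup \cite{Zhu,DLN}. Here, by \eqref{X-char} and \eqref{Weyl-Kac}, it is the sum of a form of weight $2$ and
\begin{align*}
\frac{\partial\Theta_1\,D(\partial\Theta_{p-1})-\partial\Theta_{p-1}\,D(\partial\Theta_1)}{p\,\eta^4}.
\end{align*}
This term has weight $3$. It is nonzero because $\partial\Theta_1$ and $\partial\Theta_{p-1}$ have different leading exponents.
\end{remark}

\end{document}
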